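\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Ub}{\mathbf{U}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp thresholds for fully nontrivial ground states of strongly coupled cubic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the system
\[
-\Delta u_i+\lambda_iu_i=\mu_iu_i^3+b\,u_i\sum_{j\ne i}u_j^2,\qquad u_i\in H^1(\R^N),\quad i=1,\dots,d,
\]
for $N\le3$, $0<\lambda_1\le\dots\le\lambda_d$ and $0<\mu_i<b$. Correia, Oliveira and Tavares showed that, for large $b$, ground states have no null component if $\lambda_d/\lambda_2$ is close to $1$, and always have one if this ratio is large. They asked for the exact threshold.

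We give explicit existence and nonexistence criteria which hold for all $b>\max\mu_i$ and match as $\lambda_1/\lambda_d\to1$. We prove that there is a single threshold in $\lambda_d$, and for large $b$ we determine its distance from $\lambda_2$ up to absolute constants. For $N=1$ we obtain a complete answer: a positive solution exists if and only if a spectral condition holds, and it is then unique, nondegenerate and the ground state. This last description fails for $N=2,3$.
\end{abstract}

\noindent{\small\textbf{Keywords:} cubic Schr\"odinger systems, ground states, fully nontrivial solutions, sharp thresholds, uniqueness, nondegeneracy}

\noindent{\small\textbf{Mathematics Subject Classification (2020):} 35J47, 35J50 (Primary); 35A02, 35B09, 35Q55}

\section{Introduction}

This paper deals with the system of $d\ge2$ equations
\begin{equation}\label{sys}
\begin{cases}
\displaystyle-\Delta u_i+\lambda_iu_i=\mu_iu_i^3+b\,u_i\sum_{j\ne i}u_j^2\\
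u_i\in H^1(\R^N;\R),\quad i=1,\dots,d,
\end{cases}
\end{equation}
where $1\le N\le3$ and $\lambda_i,\mu_i,b>0$. Its solutions are the profiles of standing waves of coupled nonlinear Schr\"odinger equations, which describe for example incoherent beams in a Kerr medium (see \cite{Sirakov}). They are the critical points of the action
\[
I(\ub)=\frac12\sum_i\|u_i\|_{\lambda_i}^2-\frac14\sum_i\mu_i|u_i|_4^4-\frac b2\sum_{i<j}|u_iu_j|_2^2,
\]
where $|\cdot|_p$ is the $L^p$ norm and $\|v\|_\lambda^2=|\nabla v|_2^2+\lambda|v|_2^2$.

A \emph{ground state} is a solution of least action among the nonzero ones. The set $G$ of ground states is nonempty and coincides with the set of minimizers of $I$ on the Nehari manifold $\{\ub\ne0:I'(\ub)\ub=0\}$, and each component of a ground state is null or has a strict sign (see \cite[Section 1]{COT} and the references there). A solution is \emph{fully nontrivial} if none of its components is null, \emph{semitrivial} otherwise, and \emph{positive} if all its components are positive. We write $G^*$ for the set of fully nontrivial ground states. The problem is to decide from the parameters whether $G=G^*$ or $G^*=\emptyset$.

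\medskip

We first recall what is known. For $d=2$, following \cite{AC,MMP,Sirakov}, an optimal threshold in $b$ was characterized by Chen and Zou \cite{ChenZou} and by Mandel \cite{Mandel}. Wei, Zhong and Zou \cite{WZZ} obtained further results for two equations, on the range of existence and the multiplicity of positive solutions and on the uniqueness of ground states. When all the $\lambda_i$ are equal and $b>\max\mu_i$, the positive solution is unique and is the ground state \cite{WeiYao,LLC}; see \cite{CLWY} for two equal frequencies and weak coupling. On the line, Guo, Luo and Wei \cite{GLW} have classified the solutions in the integrable case $\mu_i\equiv b$.

For $d\ge3$ and different $\lambda_i$, fully nontrivial ground states were found in \cite{LiuWang,Correia,WeiWu} when the $\lambda_i$ are close to one another. The strongest results we know of are those of Correia, Oliveira and Tavares \cite[Theorems 1.2--1.4]{COT}. Let $\lambda_1\le\dots\le\lambda_d$ and $\omega=\lambda_2/\lambda_1$. They prove that $G^*=\emptyset$ if $b>\max\mu_i$ and $\lambda_d\ge\Lambda(\omega)\lambda_2$, for some constant $\Lambda(\omega)$. They also prove that $G=G^*$, for $b$ larger than an unspecified constant, if either $\lambda_d<\frac{d-1}{d-2}\lambda_1$ or $\lambda_d<\alpha\lambda_2$, where $\alpha=\alpha(\omega,d,N)$ is explicit and $\alpha-1$ is of order $d^{-2}\omega^{-1}$. Finding the exact threshold is the first open problem in \cite[Section 4]{COT}.

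\medskip

We now state our results. Throughout the paper we assume that $b>\max_i\mu_i$, and we put
\[
a_i=1-\frac{\mu_i}b\in(0,1),\qquad \gamma=1-\frac N4 .
\]
In all the statements of this introduction, $\lambda_1\le\dots\le\lambda_d$. A constant is \emph{absolute} if it depends on none of the parameters, not even on $d$.

\begin{theorem}[Existence Result]\label{T1}
If
\begin{equation}\label{exist}
\sum_{i=1}^{d-1}\frac1{a_i}\,\frac{\gamma(\lambda_d-\lambda_i)}{\gamma\lambda_d+(1-\gamma)\lambda_i}\le1,
\end{equation}
then $G=G^*$.
\end{theorem}

For $d=2$ this is the familiar condition $b\ge\mu_1(\gamma\omega+1-\gamma)$, obtained by using the scalar soliton as a test function in the criterion of \cite{AC}. For $d\ge3$ it strictly contains both existence results of \cite{COT} quoted above (Remark \ref{compare}), and it specifies the range of $b$. The opposite criterion differs only in the denominator.

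\begin{theorem}[Nonexistence Result]\label{T2}\
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{nonexist}
\sum_{i=1}^{d-1}\frac1{a_i}\,\frac{\gamma(\lambda_d-\lambda_i)}{\lambda_d}\ge1,
\end{equation}
then \eqref{sys} has no positive solution. In particular $G^*=\emptyset$.
\item[(ii)] There is an absolute constant $\Lambda$ such that $u_i\equiv0$ whenever $\ub\in G$ and $\lambda_i\ge\Lambda\lambda_2$.
\end{enumerate}
\end{theorem}

In terms of $\Sigma=\sum_i\frac b{b-\mu_i}\bigl(1-\frac{\lambda_i}{\lambda_d}\bigr)$, the two theorems give
\[
\Sigma\le1+\frac N{4-N}\,\frac{\lambda_1}{\lambda_d}\ \Longrightarrow\ G=G^*,
\qquad
\Sigma\ge1+\frac N{4-N}\ \Longrightarrow\ G^*=\emptyset .
\]
One can let $\lambda_1/\lambda_d\to1$ with $\Sigma$ fixed, so the constant $1$ is optimal in both \eqref{exist} and \eqref{nonexist}.

The next theorem is sharp for every value of $\omega$. Define
\[
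g_1(\omega)=\omega^{-2/3},\qquad g_2(\omega)=(1+\log\omega)^{-2},\qquad g_3(\omega)=1 .
\]

\begin{theorem}[Threshold Result]\label{T3}
Let $d\ge3$ and fix all the parameters except $\lambda_d$. The number $\lambda^*$ defined in \eqref{lstar} is positive and finite, and
\[
G=G^*\ \text{ if }\lambda_d<\lambda^*,\qquad G^*=\emptyset\ \text{ if }\lambda_d>\lambda^*.
\]
Moreover there are absolute constants $c,C,K>0$ such that, if $b\ge K\omega^2\mu_1$,
\begin{equation}\label{order}
c\,g_N(\omega)\le\sum_{i=2}^{d-1}\frac{(\lambda^*-\lambda_i)_+}{a_i\lambda_2}\le C\,g_N(\omega).
\end{equation}
\end{theorem}

On the line the threshold is an eigenvalue. For a bounded potential $V\ge0$ vanishing at infinity, let
\[
\ell(V)=\sup\Big\{\int V\psi^2-|\nabla\psi|_2^2:\ \psi\in H^1(\R^N),\ |\psi|_2=1\Big\}.
\]
By the \emph{$k$-th subsystem} we mean the system for $u_1,\dots,u_k$ obtained by setting the other components equal to zero.

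\begin{theorem}[Classification Result]\label{T4}
Let $N=1$.
\begin{enumerate}
\item[(i)] Up to translation, the $k$-th subsystem has at most one positive solution $\Ub_k$. The kernel in $H^1$ of its linearization at $\Ub_k$ is spanned by $\Ub_k'$.
\item[(ii)] $\Ub_1$ exists. For $k<d$, $\Ub_{k+1}$ exists if and only if $\Ub_k$ exists and
\[
\lambda_{k+1}<\ell_k:=\ell(b|\Ub_k|^2).
\]
\item[(iii)] Let $k^*$ be the largest $k\le d$ for which $\Ub_k$ exists. Up to translation and the signs of the components, $(\Ub_{k^*},0,\dots,0)$ is the only ground state of \eqref{sys}.
\item[(iv)] If $\lambda_1=\dots=\lambda_{d-1}=\lambda$ and $A=\sum_{i<d}1/a_i$, then $G=G^*$ when
\[
\frac{\lambda_d}\lambda+\sqrt{\frac{\lambda_d}\lambda}<\frac{2A}{A-1},
\]
and otherwise \eqref{sys} has no positive solution.
\end{enumerate}
\end{theorem}

In particular $\lambda^*=\ell_{d-1}$ whenever $\Ub_{d-1}$ exists, and this number does not depend on $\mu_d$. The restriction to $N=1$ cannot be removed.

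\begin{proposition}\label{P5}
Let $N\in\{2,3\}$ and $d\ge2$. There are parameters for which $G=G^*$ although $\lambda_2>\ell_1$. There are also parameters for which $G$ contains both a semitrivial and a positive solution.
\end{proposition}

This is essentially a two-equation effect (compare \cite{Mandel,WZZ}), and we include it only to delimit Theorem \ref{T4}. Two consequences for the constants of \cite{COT} are worth recording.
\begin{itemize}
\item By \eqref{order}, the best possible $\alpha$ satisfies $\alpha-1\asymp g_N(\omega)/(d-2)$, in place of $d^{-2}\omega^{-1}$. For $N=3$ it stays away from $1$ as $\omega\to\infty$.
\item The constant $\Lambda(\omega)$ may be taken independent of $\omega$. For large $b$ its best value satisfies $\Lambda-1\asymp g_N(\omega)$, so for $N=1,2$ it tends to $1$ as $\omega\to\infty$.
\end{itemize}

All the proofs compare the components of a solution with the principal eigenfunction of $-\Delta-b|\ub|^2$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{sec:ex}, \ref{sec:nonex} and \ref{sec:thr}, and Proposition \ref{P5} at the end of Section \ref{sec:thr}. Section \ref{sec:line} contains the proof of Theorem \ref{T4}, and Section \ref{sec:open} some open problems. Two classical tools are proved in the Appendix.

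\section{Existence of ground states without null components}\label{sec:ex}

From now on we replace $\ub$ by $\sqrt b\,\ub$, so that \eqref{sys} becomes
\begin{equation}\label{norm}
-\Delta u_i+\lambda_iu_i=V_iu_i,\qquad V_i=s-a_i\rho_i,\quad \rho_i=u_i^2,\quad s=\sum_j\rho_j .
\end{equation}
A similar formulation with a common potential is used in \cite{CLWY}. Each $V_i$ is a combination of the $\rho_j$ with coefficients in $(0,1]$. Set
\[
E(\ub)=\sum_i\|u_i\|_{\lambda_i}^2,\qquad F(\ub)=\sum_i\int V_i\rho_i,\qquad S=\inf_{\ub\ne0}\frac{E(\ub)}{\sqrt{F(\ub)}} .
\]
The ground states are the minimizers of this quotient normalized by $E=F=S^2$, and we always take them nonnegative. A nonnegative solution is smooth and decays exponentially with its derivatives, and each of its components is null or positive. By Lemma \ref{sym} we may and do assume that it is radial and nonincreasing in $r=|x|$. The lemmas below do not require the $\lambda_i$ to be ordered.

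If $\ell(V)>0$, then $\ell(V)$ is a simple isolated eigenvalue of $\Delta+V$, and the only one with a positive eigenfunction. Thus $\ell(V_i)=\lambda_i$ when $u_i>0$. For a nonnegative solution $\ub\ne0$ we write
\[
J=\{i:u_i>0\},\qquad \ell=\ell(s).
\]
Since $\ell\ge\ell(V_i)>0$ for $i\in J$, there is a radial function $\varphi$ with
\[
-\Delta\varphi+\ell\varphi=s\varphi,\qquad\varphi>0,\quad|\varphi|_2=1 .
\]

\begin{lemma}\label{basic}
Let $\ub\ne0$ be a nonnegative solution of \eqref{norm}. For $i\in J$,
\begin{equation}\label{two}
\frac{|\rho_i|_2^2}{|u_i|_2^2}<\frac{\ell-\lambda_i}{a_i}<\int\rho_i\varphi^2 .
\end{equation}
If $\ub\in G$, then $J=\{i:\lambda_i<\ell\}$, and $\ell(V_i)\le\lambda_i$ for every $i$.
\end{lemma}

\begin{proof}
To get \eqref{two}, use $u_i/|u_i|_2$ as a test function for $\ell(s)$, and $\varphi$ as a test function for $\ell(V_i)=\lambda_i$. Equality in either case would make $u_i$ and $\varphi$ proportional, hence $\rho_i$ constant, which is impossible.

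Now let $\ub\in G$ and $u_i\equiv0$. Replacing $u_i$ by $t\varphi$ adds $t^2\|\varphi\|_{\lambda_i}^2$ to $E$ and $2t^2\int s\varphi^2+O(t^4)$ to $F$. Since $E^2\ge S^2F$, we get $\|\varphi\|_{\lambda_i}^2\ge\int s\varphi^2$. This says that $\lambda_i\ge\ell=\ell(V_i)$.
\end{proof}

The second half of this proof is the usual second variation argument \cite{AC,COT}. It reduces our problem to estimating $\ell$.

\begin{lemma}\label{lower}
Every nonnegative solution $\ub\ne0$ of \eqref{norm} satisfies
\[
\sum_{i\in J}\frac1{a_i}\,\frac{\gamma(\ell-\lambda_i)}{\gamma\ell+(1-\gamma)\lambda_i}>1 .
\]
\end{lemma}

\begin{proof}
Summing the identities \eqref{virial} for the $u_i$ gives $\sum|\nabla u_i|_2^2=\frac N4F$. As $E=F$, it follows that $\sum\lambda_i|u_i|_2^2=\gamma F$. Let $x_i=|\rho_i|_2$. By \eqref{two} and the triangle inequality,
\[
\sum_{i\in J}\frac{a_i\lambda_i}{\gamma(\ell-\lambda_i)}\,x_i^2<F=|s|_2^2-\sum_{i\in J}a_ix_i^2\le\Big(\sum_{i\in J}x_i\Big)^2-\sum_{i\in J}a_ix_i^2 .
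\]
With $\beta_i=a_i\bigl(1+\frac{\lambda_i}{\gamma(\ell-\lambda_i)}\bigr)$ we therefore have
\[
\sum\beta_ix_i^2<\Big(\sum x_i\Big)^2\le\Big(\sum\beta_i^{-1}\Big)\sum\beta_ix_i^2 .
\]
Hence $\sum\beta_i^{-1}>1$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If some $\ub\in G$ has a null component, then $\ell\le\lambda_d$ and $d\notin J$ by Lemma \ref{basic}. The terms of the sum in Lemma \ref{lower} increase with $\ell$, so the left side of \eqref{exist} exceeds $1$.
\end{proof}

\begin{remark}\label{compare}
Let $d\ge3$, and scale so that $\lambda_2=1$ and $\lambda_d=1+\delta$. As $b\to\infty$, the left side of \eqref{exist} tends to a number not larger than
\[
1-\frac{\lambda_1}{1+\gamma\delta}+\frac{(d-2)\gamma\delta}{1+\gamma\delta}.
\]
Thus $G=G^*$ for large $b$ as soon as
\[
\lambda_d<\lambda_2+\frac{\lambda_1}{\gamma(d-2)} .
\]
This contains \cite[Theorem 1.4]{COT}. The constant of \cite[Theorem 1.3]{COT} has the form $\alpha=(1+y)^{1/(2\gamma)}$ with $0<y\le\frac1{(d-1)(d-2)\omega}\le\frac12$. Hence $\alpha\le1+\frac{3y}{4\gamma}<1+\frac1{\gamma(d-2)\omega}$, and that theorem is contained as well.
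\end{remark}

\section{Nonexistence of positive solutions and ground states}\label{sec:nonex}

The upper bound for $\ell$ rests on the fact that $\varphi$ is more concentrated than every component.

\begin{lemma}\label{ratio}
Let $\ub\ne0$ be a nonnegative solution of \eqref{norm} and $i\in J$. Then $a_i\rho_i(0)>\ell-\lambda_i$, and $(u_i/\varphi)'>0$ for $r>0$.
\end{lemma}

\begin{proof}
The function $W=r^{N-1}(\varphi u_i'-u_i\varphi')$ vanishes at $0$ and at infinity, and
\[
W'=r^{N-1}u_i\varphi\,\bigl(a_i\rho_i-(\ell-\lambda_i)\bigr).
\]
The last factor is nonincreasing, and negative for large $r$. So it must be positive at $0$, and $W>0$ on $(0,\infty)$.
\end{proof}

\begin{lemma}\label{sup}
There is an absolute constant $\Lambda$ such that every $\ub\in G$ satisfies $\ell\le|s|_\infty\le\Lambda\max\{\lambda_1,\lambda_2\}$.
\end{lemma}

\begin{proof}
By scaling, let $\max\{\lambda_1,\lambda_2\}=1$. All constants in this proof are absolute. Testing $S$ with $(\psi,\psi,0,\dots,0)$ for a fixed $\psi$ gives $E(\ub)\le C$. Hence $w=\sqrt s=|\ub|$ satisfies $|\nabla w|_2\le C$. Since $s\le V_1+V_2$, Lemma \ref{basic} gives
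\[
\int s\psi^2\le2\|\psi\|_1^2\qquad\text{for all }\psi\in H^1(\R^N).
\]
Taking cut-off functions, we see that $w$ is bounded in $L^2(B)$, uniformly over the unit balls $B$. It is then uniformly bounded in $H^1(B)$ and in $L^6(B)$. Finally,
\[
-\Delta w\le-\frac{\ub\cdot\Delta\ub}{w}\le w^3,
\]
and $w^3$ is bounded in $L^2(B)$ with $2>N/2$. The local maximum principle \cite[Theorem 8.17]{GT} bounds $w$ at the centre of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (ii) follows from Lemmas \ref{basic} and \ref{sup}.

For (i), let $\ub$ be a positive solution. By Lemma \ref{ratio}, $s/\varphi^2$ is increasing, that is, $-s'\varphi^2\le-s(\varphi^2)'$. Therefore \eqref{virial} gives
\[
4|\nabla\varphi|_2^2=-2\int rs'\varphi^2\le-\int r(s\varphi^2)'=N\int s\varphi^2 .
\]
Together with \eqref{two}, this yields
\[
\ell=\int s\varphi^2-|\nabla\varphi|_2^2\ge\gamma\int s\varphi^2>\gamma\sum_{i=1}^d\frac{\ell-\lambda_i}{a_i}.
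\]
Dividing by $\ell$ and using $\ell>\lambda_d$, we see that \eqref{nonexist} fails.
\end{proof}

\section{Existence and size of the threshold}\label{sec:thr}

In this section $c$ and $C$ denote positive absolute constants which may change from line to line. The main point is the following two-sided estimate.

\begin{proposition}\label{size}
There is an absolute constant $K\ge1$ with the following property. Assume that $\lambda_1\le\lambda_2=1\le\lambda_i$ for all $i\ge2$, and that $\varepsilon:=\mu_1/b\le\lambda_1^2/K$. Let $g=g_N(1/\lambda_1)$. Then every $\ub\in G$ satisfies
\[
cg\le D:=\sum_{i\ge2}\frac{(\ell-\lambda_i)_+}{a_i}\le Cg .
\]
\end{proposition}

\begin{proof}
The constants $c,C$ below do not depend on $K\ge1$, which is chosen last. Put $m=g^\gamma$, so that $m$ equals $\lambda_1^{1/2}$, $(1+\log(1/\lambda_1))^{-1}$, $1$ for $N=1,2,3$ respectively. Note that $\lambda_1\le Cg$ and $g\le m\le1$. We shall estimate
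\[
X=\int V_1^2,\qquad Y=\int V_1\varphi^2,\qquad T=\varepsilon|\nabla u_1|_2^2+\sum_{i\ge2}|\nabla u_i|_2^2,
\]
where $V_1=\varepsilon\rho_1+\sum_{i\ge2}\rho_i$.

\medbreak
\noindent\emph{Step 1. The energy.} Let $\kappa=\sqrt{\lambda_1}$, and let $\Gamma(r)$ be $e^{-\kappa r}$, $K_0(\kappa r)$, $e^{-\kappa r}/r$ for $N=1,2,3$, where $K_0$ is the modified Bessel function. The function $\chi=\min\{1,\Gamma/\Gamma(1)\}$ solves $-\Delta\chi+\lambda_1\chi=0$ outside the unit ball $B_1$, so
\[
\|\chi\|_{\lambda_1}^2=\lambda_1|B_1|+|\partial B_1|\frac{|\Gamma'(1)|}{\Gamma(1)}\le Cm .
\]
For a fixed nonzero $\psi\in C_c^\infty(B_1)$, the vector $(\chi,\sqrt m\,\psi,0,\dots,0)$ has $E\le Cm$ and $F\ge cm$. Hence, whatever the value of $\varepsilon$,
\begin{equation}\label{energy}
E(\ub)=S^2\le Cm .
\end{equation}
In particular $|u_1|_2^2\le Cm/\lambda_1$ and, since $\varepsilon\le\lambda_1$, also $\int V_1\le Cm$.

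\medbreak
\noindent\emph{Step 2. The upper bound.} We have $-\Delta\rho_j\le2V_j\rho_j$, and $\sum_jV_j\rho_j\le CV_1$ by Lemma \ref{sup}. So $-\Delta s$ and all the $-\Delta V_i$ are at most $CV_1$. Inequality \eqref{sumrule} now gives
\[
|\nabla\varphi|_2^4\le CY,\qquad|\nabla u_i|_2^4\le C|u_i|_2^2\int V_1\rho_i .
\]
By the Cauchy--Schwarz inequality, the second estimate implies
\begin{equation}\label{TX}
T^2\le CX\int V_1\le CmX .
\end{equation}
Since $|\nabla\sqrt{V_1}|_2^2\le T$, the Gagliardo--Nirenberg inequality for $\sqrt{V_1}$ and for $\varphi$ yields
\[
X\le CT^{N/2}m^{2-N/2}\le CX^{1-\gamma}m^{1+\gamma},\qquad
Y\le X^{1/2}|\varphi|_4^2\le CX^{1/2}Y^{N/8}.
\]
Therefore
\begin{equation}\label{XY}
X\le Cm^{1+1/\gamma}=Cmg,\qquad Y\le CX^{1/(1+\gamma)}\le Cg .
\end{equation}
By Lemma \ref{basic}, $D\le Y\le Cg$.

\medbreak
\noindent\emph{Step 3. We claim that $X\ge cmg$ if $K$ is large.} First, $\ell>1$. Otherwise $J=\{1\}$, and Lemma \ref{lower} gives $1-\varepsilon<1-\lambda_1/\ell\le1-\lambda_1$, which is false. Hence
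\[
1<\int s\varphi^2\le\rho_1(0)+Y .
\]
If $Y\ge\frac12$, then $X\ge c$ by \eqref{XY} and the claim holds. So assume that $\rho_1(0)\ge\frac12$. Harnack's inequality and Lemma \ref{sup} give $u_1\ge c$ on $B_1$, and then $u_1\ge c\chi$ on $\R^N$ by the maximum principle.

Apply \eqref{virial} to $u_i$ for $i\ge2$, and use $-V_i'\ge-\rho_1'$. We obtain
\[
2T\ge-\int r\rho_1'\,(V_1-\varepsilon\rho_1)=\Pi-\frac{N\varepsilon}2\int\rho_1^2\ge\Pi-\frac{Cm\lambda_1}K,
\]
where
\[
\Pi=-2\int ru_1'\,(-\Delta u_1+\lambda_1u_1)=(N-2)|\nabla u_1|_2^2+N\lambda_1|u_1|_2^2 .
\]
We check that $\Pi\ge cm\sqrt g$.
\begin{itemize}
\item If $N=3$, then $\Pi\ge c|u_1|_6^2\ge c$.
\item If $N=2$, then $\chi\ge K_0(1)/K_0(\kappa)\ge cm$ for $r\le1/\kappa$, so $\Pi\ge cm^2$.
\item If $N=1$, then $\Pi=\int(m^2u_1^2-u_1'^2)$. The integrand is nonnegative, since it vanishes at infinity and has derivative $2V_1u_1u_1'\le0$ for $x>0$. On $[0,1/m]$ we have $u_1\ge c$. Moreover, by \eqref{XY},
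\[
u_1'(x)^2\le\Big(\int_0^xV_1u_1\Big)^2\le CxX\le Cxm^{7/3}.
\]
So the integrand is at least $cm^2$ on an interval of length $cm^{-1/3}$, and $\Pi\ge cm^{5/3}$.
\end{itemize}
Since $\lambda_1\le C\sqrt g$, we get $T\ge cm\sqrt g$ for large $K$. The claim follows from \eqref{TX}.

\medbreak
\noindent\emph{Step 4. The lower bound.} By \eqref{two} and \eqref{energy},
\[
\sum_{i\ge2}|\rho_i|_2\le\Big(D\sum_{i\ge2}|u_i|_2^2\Big)^{1/2}\le C(mD)^{1/2}.
\]
Also $\varepsilon^2|\rho_1|_2^2\le C\varepsilon^2m/\lambda_1\le Cmg/K^2$. Thus $cmg\le X\le CmD+Cmg/K^2$, and $D\ge cg$ once $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $S'$ be the constant $S$ of the $(d-1)$-th subsystem, and let $\vb$ be a ground state of that subsystem. In analogy with Mandel's formula for the threshold in $b$ \cite{Mandel}, define
\begin{equation}\label{lstar}
\lambda^*=\sup_{\ub:\,u_d\not\equiv0}\frac{S'\sqrt{F(\ub)}-\sum_{i<d}\|u_i\|_{\lambda_i}^2-|\nabla u_d|_2^2}{|u_d|_2^2}.
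\end{equation}
Let $\lambda_d$ be any positive number. Then $S\le S'$, with strict inequality exactly when $\lambda_d<\lambda^*$.

If $\lambda_d<\lambda^*$, every ground state has $u_d\not\equiv0$, hence $\lambda_d<\ell\le\Lambda\lambda_2$. This shows that $\lambda^*$ is finite and, by Lemma \ref{basic}, that $G=G^*$ when $\lambda_{d-1}\le\lambda_d<\lambda^*$. Conversely, inserting in \eqref{lstar} a ground state with $u_d\not\equiv0$ gives $\lambda_d\le\lambda^*$. So $G^*=\emptyset$ for $\lambda_d>\lambda^*$.

For every positive $\lambda_d\ge\lambda^*$ we have $(\vb,0)\in G$, and so $\lambda_d\ge\ell(|\vb|^2)$ by Lemma \ref{basic}. Hence $\lambda^*\ge\ell(|\vb|^2)>0$. Now scale so that $\lambda_2=1$, and assume $b\ge K\omega^2\mu_1$. Proposition \ref{size} applied to $\vb$ gives the lower bound in \eqref{order}; in particular $\lambda^*>1$. For the upper bound, apply it to a ground state of the full system with $1\le\lambda_d<\lambda^*$, use $\ell>\lambda_d$, and let $\lambda_d\uparrow\lambda^*$.
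\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
Let $\lambda_1<1=\lambda_2=\dots=\lambda_d$, fix $a_2,\dots,a_d$, and let $a_1=1-\varepsilon$. Let $Q$ be the unique positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^N)$ \cite{Kwong}. By Lemma \ref{basic}, a ground state is either positive or equal to
\[
\vb_\varepsilon=\bigl(\sqrt{\lambda_1/\varepsilon}\;Q(\sqrt{\lambda_1}\,\cdot),0,\dots,0\bigr).
\]
For $\varepsilon\ge\varepsilon_0:=2Q(0)^2\lambda_1$ we have $\ell_1=\ell(|\vb_\varepsilon|^2)\le\frac12$. On the other hand $E(\vb_{\varepsilon_0})=c\lambda_1^{1-N/2}$, which exceeds the bound \eqref{energy} if $\lambda_1$ is small. Fix such a $\lambda_1$, with $\varepsilon_0<1$. Then $G=G^*$ for $\varepsilon=\varepsilon_0$, which proves the first assertion.

By Theorem \ref{T2}(i), $\vb_\varepsilon\in G$ for $\varepsilon$ close to $1$. As $S$ is continuous in $\varepsilon$, there is a least $\varepsilon^*>\varepsilon_0$ with $\vb_{\varepsilon^*}\in G$. The embedding $H^1_{\rm rad}\subset L^4$ is compact, so along some sequence $\varepsilon\uparrow\varepsilon^*$ positive ground states converge in $L^4$ to a ground state for $\varepsilon^*$. Since $\ell(V)$ is continuous with respect to the $L^2$ norm of $V$, the limit has $\ell\ge1$. It is therefore different from $\vb_{\varepsilon^*}$, hence positive.
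\end{proof}

\section{Uniqueness of positive solutions on the line}\label{sec:line}

In this section $N=1$. We first show that every positive solution is nondegenerate, and then continue it in the largest frequency. The scheme of nondegeneracy followed by continuation is classical; it was applied to a quadratic system by Lopes \cite{Lopes} and by Chen and Wang \cite{ChenWang}. What is specific to \eqref{sys} is inequality \eqref{key} and the matrix \eqref{M} built on it.

Let $\ub$ be a positive even solution of \eqref{norm} with $k\ge1$ components. Define
\[
q_0=-\frac{\varphi'}\varphi,\qquad q_i=-\frac{u_i'}{u_i}\quad(1\le i\le k),\qquad z_i=q_i'\quad(0\le i\le k).
\]
With the convention $V_0=s$, $\lambda_0=\ell$, we have for $0\le i\le k$
\begin{equation}\label{ric}
z_i=q_i^2-\lambda_i+V_i,\qquad z_i'=2q_iz_i+V_i' .
\end{equation}

\begin{lemma}\label{logs}
On $[0,\infty)$ we have $0<z_i\le V_i$ for $0\le i\le k$. For $1\le i\le k$ we have $z_i(0)<z_0(0)$, and $0<q_i<q_0$ on $(0,\infty)$. For every $P\subset\{1,\dots,k\}$,
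\begin{equation}\label{key}
\sum_{i\in P}\frac{z_0-z_i}{a_i}<z_0\qquad\text{on }(0,\infty).
\end{equation}
Finally, $\ell\le\lambda_1/(1-a_1)^2$.
\end{lemma}

\begin{proof}
Write $u_0=\varphi$, and let $0\le i\le k$. The function $u_i^2z_i=u_i'^2-u_iu_i''$ vanishes at infinity and has derivative $u_i^2V_i'$. Since $V_i$ is positive, nonincreasing and tends to $0$, we get $z_i>0$, and so $q_i>0$ for $x>0$. Similarly $\lambda_iu_i^2-u_i'^2$ vanishes at infinity and has derivative $2V_iu_iu_i'\le0$. Thus $q_i^2\le\lambda_i$ and $z_i\le V_i$. The inequalities $z_i(0)<z_0(0)$ and $q_i<q_0$ for $i\ge1$ restate Lemma \ref{ratio}.

Let $Z=z_0-\sum_{i\in P}(z_0-z_i)/a_i$. By \eqref{ric},
\[
(z_0-z_i)'=2q_0(z_0-z_i)+2(q_0-q_i)z_i+a_i\rho_i',
\]
and therefore
\[
\varphi^{-2}(\varphi^2Z)'=Z'-2q_0Z=\sum_{i\in\{1,\dots,k\}\setminus P}\rho_i'-2\sum_{i\in P}\frac{(q_0-q_i)z_i}{a_i}<0 .
\]
As $\varphi^2Z\to0$ at infinity, $Z>0$. This is \eqref{key}.

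Integrating \eqref{key} with $P=\{1\}$ gives $(1-a_1)q_0<q_1\le\sqrt{\lambda_1}$. Since $q_0^2>\ell-s$, the last assertion follows on letting $x\to\infty$.
\end{proof}

The linearization of \eqref{norm} at $\ub$ is
\begin{equation}\label{lin}
\phi''=L\phi,\qquad L=\diag(\lambda_i-s+3a_i\rho_i)-2\,\ub\ub^T .
\end{equation}

\begin{proposition}\label{nondeg}
Every solution $\phi\in H^1(\R;\R^k)$ of \eqref{lin} is a multiple of $\ub'$.
\end{proposition}

\begin{proof}
We use Legendre's method of completing the square, by means of an explicit solution of a matrix Riccati inequality on $(0,\infty)$.

\medbreak
\noindent\emph{Step 1. The matrix.} For $1\le i\le k$ and $x>0$, let
\[
y_i=\min\{z_i,z_0\}>0,\qquad p_i=q_i+\frac{y_i-z_i}{q_i},\qquad e_i=u_iy_i,
\]
and set
\begin{equation}\label{M}
M=\diag(p_i)-\frac{ee^T}h,\qquad h=-e\cdot\ub'=\sum_{i=1}^k\rho_iq_iy_i>0 .
\end{equation}
The matrix $M$ is symmetric and locally Lipschitz. It is bounded on $[1,\infty)$, because the $q_i$ are increasing and bounded, the $z_i$ are bounded, and $|e|^2/h\le\max_iy_i/q_i$. Moreover
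\[
(M\ub')_i=-u_ip_iq_i+u_iy_i=u_i(z_i-q_i^2)=-u_i'' .
\]
Differentiating $\ub''+M\ub'=0$ and using $\ub'''=L\ub'$, we find that the symmetric matrix
\[
R=L+M'-M^2
\]
satisfies $R\ub'=0$ almost everywhere.

\medbreak
\noindent\emph{Step 2. For almost every $x>0$, $R\ge0$ and $\ker R=\R\ub'$.} Since $R\ub'=0$ and $e\cdot\ub'\ne0$, it suffices to show that $R$ is positive definite on $e^\perp$. For $\xi\in e^\perp$, the rank one part of $M$ contributes neither to $M\xi$ nor to $\xi^TM'\xi$. So, by \eqref{ric},
\[
\xi^TR\xi=\sum_{i=1}^kw_i\xi_i^2-2(\ub\cdot\xi)^2,\qquad
w_i=2a_i\rho_i+(p_i-q_i)'-(p_i^2-q_i^2).
\]
On the set $\{z_i\le z_0\}$ we have $p_i=q_i$, so $w_i=2a_i\rho_i$ almost everywhere there. On the open set $\{z_i>z_0\}$ we have $p_i-q_i=(z_0-z_i)/q_i$. Substituting
\[
(z_0-z_i)'=2q_0z_0-2q_iz_i-2a_i\rho_iq_i,
\]
we obtain on this set
\[
w_i=\frac{2z_0(q_0-q_i)}{q_i}+\frac{z_0(z_i-z_0)}{q_i^2}>0 .
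\]
Fix $x$, and let $P=\{i\ge1:z_i(x)\le z_0(x)\}$. Since $e\cdot\xi=0$,
\[
\ub\cdot\xi=\sum_{i=1}^k\Big(1-\frac{y_i}{z_0}\Big)u_i\xi_i=\sum_{i\in P}\Big(1-\frac{z_i}{z_0}\Big)u_i\xi_i .
\]
Hence $(\ub\cdot\xi)^2\le\theta\sum_{i\in P}a_i\rho_i\xi_i^2$, where by \eqref{key}
\[
\theta=\sum_{i\in P}\frac1{a_i}\Big(1-\frac{z_i}{z_0}\Big)^2\le\sum_{i\in P}\frac1{a_i}\Big(1-\frac{z_i}{z_0}\Big)<1 .
\]
We conclude that, for $\xi\ne0$,
\[
\xi^TR\xi\ge2(1-\theta)\sum_{i\in P}a_i\rho_i\xi_i^2+\sum_{i\notin P}w_i\xi_i^2>0 .
\]

\medbreak
\noindent\emph{Step 3. Conclusion.} As $L$ is even, we may assume that $\phi$ is even or odd, so that $\phi(0)\cdot\phi'(0)=0$. The function $W=\phi\cdot(\phi'+M\phi)$ tends to $0$ at infinity, and
\[
W'=|\phi'+M\phi|^2+\phi^TR\phi\ge0\qquad\text{a.e. on }(0,\infty).
\]
We claim that also $W(0^+)=0$. Near $0$, Lemma \ref{logs} gives $y_i=z_i$ and $p_i=q_i=O(x)$, while $h/x$ has a positive limit. The Wronskian $\ub'\cdot\phi'-\ub''\cdot\phi$ is constant, hence zero. Since $\ub'(0)=0$ and $\ub''(0)=-e(0)$, this gives $e(0)\cdot\phi(0)=0$. Thus $(e\cdot\phi)^2/h=O(x)$, and the claim follows.

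Consequently $W'=0$ almost everywhere. So $\phi'=-M\phi$ on $(0,\infty)$, and by Step 2 $\phi$ is parallel to $\ub'$ at some point. Since $\ub'$ solves the same first order equation, $\phi$ is a constant multiple of $\ub'$ on $(0,\infty)$, and then on $\R$ by \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $k=1$ the only positive even solution is
\[
\sqrt{2\lambda_1/(1-a_1)}\,\sech(\sqrt{\lambda_1}\,x).
\]
Let $k\ge2$, and assume uniqueness for the $(k-1)$-th subsystem. We regard $t=\lambda_k$ as a parameter, and the $k$-th subsystem as an equation $\mathcal F(\ub,t)=0$, where $\mathcal F:(H^2_{\rm even})^k\times\R\to(L^2_{\rm even})^k$ is smooth. Suppose that there is a positive solution for some $t_0\ge\lambda_{k-1}$.

\medbreak
\noindent\emph{Step 1. Continuation.} At a positive solution, $D_\ub\mathcal F$ is Fredholm of index zero, so it is invertible by Proposition \ref{nondeg}. The nearby solutions given by the implicit function theorem are positive. Indeed, their $i$-th component is an eigenfunction of $\Delta+V_i$ whose eigenvalue is close to the simple isolated principal one, and hence equal to it. We thus obtain a maximal curve $t\mapsto\ub(t)$ of positive solutions on an interval $[t_0,\bar t)$. By Lemmas \ref{basic} and \ref{logs}, $t<\ell\le\lambda_1/(1-a_1)^2$ along the curve, so $\bar t<\infty$.

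\medbreak
\noindent\emph{Step 2. Compactness.} Every solution satisfies the conservation law
\begin{equation}\label{ham}
|\ub'|^2=\sum_i\lambda_i\rho_i-\frac12\sum_iV_i\rho_i .
\end{equation}
At $x=0$ this gives $2\lambda_1\le s(0)\le2\bar t/\min_i(1-a_i)$ along the curve. So if $t_n\uparrow\bar t$, a subsequence of $\ub(t_n)$ converges in $C^2_{\rm loc}$ to some $\bar\ub\ne0$. The limit is nonnegative, even and nonincreasing on $(0,\infty)$, and it satisfies the differential equations and \eqref{ham}.

As $x\to\infty$, $\bar\ub$ tends to an equilibrium, at which $\sum\lambda_i\rho_i=\sum V_i\rho_i$. By \eqref{ham} this equilibrium is $0$. By monotonicity, there is then $x_0$ such that $|\ub(t_n)|^2\le\lambda_1/2$ on $[x_0,\infty)$ for all large $n$. The maximum principle gives uniform exponential decay, so the convergence holds in $H^2$.

\medbreak
\noindent\emph{Step 3. The endpoint.} The identities $\ell(V_i)=\lambda_i$ pass to the limit. If $\bar u_i\equiv0$ for some $i<k$, then
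\[
\lambda_i=\ell(|\bar\ub|^2)\ge\ell(|\bar\ub|^2-a_k\bar u_k^2)=\bar t>\lambda_{k-1},
\]
which is impossible. If $\bar\ub$ were positive, the curve could be extended beyond $\bar t$. Hence $\Ub_{k-1}$ exists, $\bar\ub=(\Ub_{k-1},0)$, and $t_0<\bar t=\ell_{k-1}$. This proves the ``only if'' part of (ii). It also shows that $\ub(t)\to(\Ub_{k-1},0)$ as $t\uparrow\ell_{k-1}$, without passing to subsequences.

\medbreak
\noindent\emph{Step 4. Uniqueness.} We have $\mathcal F(\bar\ub,t)=0$ for all $t$, and $D_\ub\mathcal F(\bar\ub,t)$ is block diagonal. The first block is the linearization at $\Ub_{k-1}$, which is invertible on even functions. The second is $-\partial_x^2+t-|\bar\ub|^2$. At $t=\ell_{k-1}$ the kernel is therefore spanned by $\Phi=(0,\dots,0,\varphi)$, where $\varphi$ is the principal eigenfunction associated with $\bar\ub$. The range is $\Phi^\perp$, which does not contain $\partial_tD_\ub\mathcal F\,\Phi=\Phi$.

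These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}. It shows that the zeros $(\ub,t)$ of $\mathcal F$ near $(\bar\ub,\ell_{k-1})$ with $\ub\ne\bar\ub$ lie on a single curve, parametrized by $\tau=\int u_k\varphi$.

Now continue two positive even solutions from $t_0$ as in Step 1. Along each curve $\tau$ is continuous and positive, and it tends to $0$ as $t\uparrow\ell_{k-1}$. So the two curves have a common point. The set of $t\in[t_0,\ell_{k-1})$ at which they agree is closed, and it is open by the implicit function theorem. They therefore agree at $t_0$. This completes the induction and, with Proposition \ref{nondeg}, the proof of (i).

\medbreak
\noindent\emph{Step 5. Ground states.} By Step 3, $\Ub_k$ exists exactly for $k\le k^*$, and $\lambda_{k+1}<\ell_k$ for $k<k^*$. By Lemma \ref{basic}, a ground state has the form $(\Ub_j,0,\dots,0)$, with $j=d$ or $\lambda_{j+1}\ge\ell_j$. Hence $j=k^*$, which is (iii). We also see that $\lambda_{k^*+1}\ge\ell_{k^*}$ if $k^*<d$, which gives the ``if'' part of (ii).

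In the situation of (iv), the components of $\Ub_{d-1}$ in the normalization \eqref{norm} are
\[
u_i=\sqrt{\frac{2\lambda}{a_i(A-1)}}\,\sech(\sqrt\lambda\,x),\qquad\text{so that}\quad s=\frac{2A\lambda}{A-1}\sech^2(\sqrt\lambda\,x).
\]
Let $\nu>0$ solve $\nu(\nu+1)=2A/(A-1)$. Then $\sech^\nu(\sqrt\lambda\,x)$ is a positive eigenfunction of $\partial_x^2+s$ with eigenvalue $\lambda\nu^2$. So $\ell_{d-1}=\lambda\nu^2$, and (iv) follows from (ii) and (iii).
\end{proof}

\section{Open Problems}\label{sec:open}

For $N=2,3$ we know $\lambda^*$ only through \eqref{lstar} and the estimates above. By Proposition \ref{P5}, the spectral criterion of Theorem \ref{T4} cannot hold for all parameters in these dimensions. We do not know whether it holds when the $\lambda_i$ and $\mu_i$ are fixed and $b$ is large.

We have only treated a common coupling constant $b$, which is what makes the potential $s$ common to all the equations. For a general matrix $(b_{ij})$, sufficient conditions on both sides are given in \cite[Theorems 1.5 and 1.6]{COT}, and our arguments do not give the sharp ones.

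\appendix
\section{Appendix}

For $N\ge2$ the first lemma is a case of a theorem of Busca and Sirakov \cite{BS}. We give the standard moving plane argument in a form which includes $N=1$.

\begin{lemma}\label{sym}
After a translation, all the components of a nonnegative solution of \eqref{norm} are radial and nonincreasing.
\end{lemma}

\begin{proof}
Discard the null components. The cubic polynomials $f_i(\ub)=V_iu_i$ are strictly increasing in each variable on the positive orthant. Let $H_\tau=\{x_1>\tau\}$, and let $\ub^\tau$ be the reflection of $\ub$ across $\partial H_\tau$. Put $w_i=(u_i-u_i^\tau)_+\mathbf 1_{H_\tau}$ and $\Omega_\tau=\{w\ne0\}$. On $H_\tau$,
\[
f_i(\ub)-f_i(\ub^\tau)\le f_i(\ub)-f_i(\ub-w)\le C|\ub|^2|w| .
\]
Testing the equation for $u_i-u_i^\tau$ with $w_i$ gives $E(w)\le C\|\ub\|_{L^4(\Omega_\tau)}^2E(w)$, with $C$ independent of $\tau$. So $w=0$ whenever $\|\ub\|_{L^4(\Omega_\tau)}$ is small, and in particular for large $\tau$.

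Let $\tau_0$ be the least number such that $w=0$ for all $\tau\ge\tau_0$; it is finite because $\ub$ vanishes at infinity. If $\ub^{\tau_0}\not\equiv\ub$, the strong maximum principle gives $u_i^{\tau_0}>u_i$ in $H_{\tau_0}$ for every $i$. Then $\mathbf 1_{\Omega_\tau}\to0$ almost everywhere as $\tau\to\tau_0$, which contradicts the minimality of $\tau_0$. Thus $\ub$ is symmetric about $\partial H_{\tau_0}$ and nonincreasing in $x_1$ on $H_{\tau_0}$. The same holds in every direction, and all the planes of symmetry contain the barycentre of $|\ub|^2$.
\end{proof}

The second lemma contains the virial identity and a sum rule inequality of a kind familiar in quantum mechanics (see \cite{BM}).

\begin{lemma}
Let $V$ and $\psi>0$ be smooth and decay exponentially with their derivatives, and let $-\Delta\psi+\lambda\psi=V\psi$ with $\lambda>0$. Then
\begin{align}
2|\nabla\psi|_2^2&=-\int(x\cdot\nabla V)\psi^2,\label{virial}\\
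8|\nabla\psi|_2^4&\le N|\psi|_2^2\int(-\Delta V)\psi^2.\label{sumrule}
\end{align}
\end{lemma}

\begin{proof}
The operator $H=-\Delta+\lambda-V$ is symmetric and nonnegative. It satisfies $H(x\psi)=-2\nabla\psi$ and $H(\nabla\psi)=\psi\nabla V$. Computing $\langle x\psi,H\nabla\psi\rangle$ in two ways gives \eqref{virial}. Moreover
\[
\langle x\psi,H(x\psi)\rangle=N|\psi|_2^2,\qquad\langle\nabla\psi,H\nabla\psi\rangle=-\frac12\int\psi^2\Delta V .
\]
So \eqref{sumrule} is the Cauchy--Schwarz inequality for the form $\langle\cdot,H\cdot\rangle$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} A. Ambrosetti and E. Colorado, Standing waves of some coupled nonlinear Schr\"odinger equations, \emph{J. Lond. Math. Soc.} 75 (2007), 67--82.

\bibitem{BM} R. A. Bertlmann and A. Martin, Inequalities on heavy quark-antiquark systems, \emph{Nuclear Phys. B} 168 (1980), 111--136.

\bibitem{BS} J. Busca and B. Sirakov, Symmetry results for semilinear elliptic systems in the whole space, \emph{J. Differential Equations} 163 (2000), 41--56.

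\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, On Sirakov's equal-frequency uniqueness conjecture, arXiv:2607.28279.

\bibitem{ChenWang} R. Chen and J. Wang, Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system, arXiv:2612.05010.

\bibitem{ChenZou} Z. Chen and W. Zou, An optimal constant for the existence of least energy solutions of a coupled Schr\"odinger system, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 695--711.

\bibitem{Correia} S. Correia, Ground-states for systems of $M$ coupled semilinear Schr\"odinger equations with attraction-repulsion effects: characterization and perturbation results, arXiv:1506.07758.

\bibitem{COT} S. Correia, F. Oliveira and H. Tavares, Semitrivial vs.\ fully nontrivial ground states in cooperative cubic Schr\"odinger systems with $d\ge3$ equations, \emph{J. Funct. Anal.} 271 (2016), 2247--2273; arXiv:1508.01783.

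\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLW} Y. Guo, Y. Luo and J. Wei, Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\R$, arXiv:2606.16544.

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LLC} H. Liu, Z. Liu and J. Chang, Existence and uniqueness of positive solutions of nonlinear Schr\"odinger systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015), 365--390.

\bibitem{LiuWang} Z. Liu and Z.-Q. Wang, Ground states and bound states of a nonlinear Schr\"odinger system, \emph{Adv. Nonlinear Stud.} 10 (2010), 175--193.

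\bibitem{Lopes} O. Lopes, Uniqueness of a symmetric positive solution to an ODE system, \emph{Electron. J. Differential Equations} (2009).

\bibitem{MMP} L. A. Maia, E. Montefusco and B. Pellacci, Positive solutions for a weakly coupled nonlinear Schr\"odinger system, \emph{J. Differential Equations} 229 (2006), 743--767.

\bibitem{Mandel} R. Mandel, Minimal energy solutions for cooperative nonlinear Schr\"odinger systems, \emph{NoDEA} 22 (2015), 239--262.

\bibitem{Sirakov} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, \emph{Comm. Math. Phys.} 271 (2007), 199--221.

\bibitem{WeiWu} J. Wei and Y. Wu, Ground states of nonlinear Schr\"odinger system with mixed couplings, arXiv:1903.05340.

\bibitem{WeiYao} J. Wei and W. Yao, Uniqueness of positive solutions to some coupled nonlinear Schr\"odinger equations, \emph{Commun. Pure Appl. Anal.} 11 (2012), 1003--1011.

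\bibitem{WZZ} J. Wei, X. Zhong and W. Zou, On Sirakov's open problem and related topics, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 23 (2022), 959--992.
\end{thebibliography}

\end{document}
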